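\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\hN}{\widehat N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{\textbf{Strong Noise Reverses Fujita's Dichotomy: the Probability of Blowup of a Semi-Linear SPDE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study positive solutions of $du=(\Delta u+u^{1+\beta})\,dt+\kappa u\,dW$ on $\R^d$, or on a smooth bounded domain with Dirichlet boundary condition. The noise is space-time white ($d=\alpha=1$), or white in time with spatial covariance $|x-y|^{-\alpha}$. We prove that, as $\kappa\to\infty$, the probability of finite time blowup is asymptotic to
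$1-\exp\big(-c_*\kappa^{2(d-2/\beta)/(2-\alpha)}\int u(0,x)\,dx\big)$,
where $c_*>0$ depends neither on the domain nor on the initial value. Thus strong noise prevents blowup if $\beta<2/d$ and forces it if $\beta>2/d$.
\end{abstract}

\section{Introduction}

Let $D$ be either $\R^d$ or a smooth bounded domain in $\R^d$. We are concerned with the It\^o equation
\begin{eqnarray}
du(t,x)&=&\big(\Delta u(t,x)+u(t,x)^{1+\beta}\big)\,dt+\kappa u(t,x)\,dW_t(x),\quad t>0,\notag\\
u(0,x)&=&f(x)\ge0,\quad x\in D,\label{E1}\\
u(t,x)&=&0,\quad t>0,\quad x\in\partial D,\notag
\end{eqnarray}
where $\beta,\kappa>0$, and $f\not\equiv0$ is bounded, continuous and of bounded support. The Gaussian noise $\dot W$ has covariance $\delta_0(t-s)Q(x-y)$, where
\[
Q=\delta_0,\quad d=\alpha=1,\qquad\text{or}\qquad Q(x)=|x|^{-\alpha},\quad 0<\alpha<\min\{2,d\}.
\]
The blowup time is $T=\lim_{H\to\infty}\inf\{t:\|u(t)\|_\infty\ge H\}$.

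For $\kappa=0$ and $D=\R^d$, Fujita \cite{Fuj} showed that every positive solution blows up if $\beta<2/d$, whereas small solutions are global if $\beta>2/d$. On a bounded domain small solutions are global for all $\beta$, and the exponent $2/d$ does not enter this question.

Dozzi and L\'opez-Mimbela \cite{DLM} asked how likely blowup is in the presence of noise, and whether noise helps to prevent it. They treated a noise that does not depend on $x$, and bounded $P[T<\infty]$ from both sides by means of an exponential functional of Brownian motion. Their bounds are of order $\kappa^{-2/\beta}$ as $\kappa\to\infty$, so that a strong noise of this kind helps for every $\beta$. Further results on noise that is constant in space can be found in Lv and Wei \cite{LW} and in Chen and Zhang \cite{CZ}. For space-time white noise, blowup is known to be almost sure if the noise is additive (Fern\'andez Bonder and Groisman \cite{FBG}), and to have positive probability for large classes of multiplicative noise (Mueller \cite{Mue}, Joseph and Ovhal \cite{JO}, Salins and Zhang \cite{SZ}). Without the reaction term, strong multiplicative white noise makes the solution decay rapidly (Khoshnevisan et al.\ \cite{KKMS}). To our knowledge, neither the size of the probability of blowup for \eqref{E1} nor its limit for strong noise has been determined.

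Solutions are understood in the mild sense. If $S_t$ is the semigroup generated by $\Delta$, this means that
\[
u(t)=S_tf+\int_0^tS_{t-s}u(s)^{1+\beta}\,ds+\kappa\int_0^tS_{t-s}\big(u(s)\,dW_s\big),\qquad t<T.
\]
The solution is obtained by replacing $z^{1+\beta}$ with the Lipschitz function $G_H(z)=z(z\wedge H)^\beta$ and letting $H\to\infty$.

The purpose of this paper is to prove that, for all $d$, $\alpha$ and $\beta$,
\begin{equation}\label{main}
P[T<\infty]\ \sim\ 1-e^{-c_*m_\kappa}\quad(\kappa\to\infty),\qquad
m_\kappa:=\kappa^{\frac{2}{2-\alpha}\left(d-\frac2\beta\right)}\int_Df(x)\,dx,
\end{equation}
where $c_*=c_*(d,\alpha,\beta)\in(0,\infty)$; see Theorem \ref{thm:main}. On $\R^d$ this reverses Fujita's dichotomy. For $\beta<2/d$ the solutions, which all blow up without noise, become global with probability tending to one. For $\beta>2/d$ the small solutions, which are global without noise, blow up with probability tending to one. The same threshold and the same constant appear on every bounded domain.

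The mechanism is the following. The noise preserves mass on average, but gathers it into rare peaks of width $1/L$, where $L=\kappa^{2/(2-\alpha)}$. Such a peak can explode once its height is of order $L^{2/\beta}$, that is, once its mass is of order $L^{2/\beta-d}$. The number $m_\kappa$ is the initial mass measured in this unit.

In section 2 we encode blowup in a random norm of the initial value, which takes the place of the exponential functional of \cite{DLM}. In section 3 we show that the solution of the linear equation decays, and that it is concentrated in a few peaks when its mass first becomes large. In section 4 we find the exact tail of the random norm. This is an infinite-dimensional counterpart of the theorem of Kesten \cite{Kes} and Goldie \cite{Gol} on perpetuities. In section 5 we derive \eqref{main} by a Poisson approximation.

Some of the tools have well-known precedents. Counting peaks by means of a mass martingale is the idea behind \cite{Mue}. Fractional moments and changes of measure are standard for directed polymers \cite{CV,Lac}. The closest result to those of section 4 is due to Junk and Lacoin \cite{JL}: for lattice polymers in strong disorder, the largest point-to-point partition function exceeds $\lambda$ with a probability of order $1/\lambda$.

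\section{A random norm of the initial value}

If $u$ solves \eqref{E1} and $L=\kappa^{2/(2-\alpha)}$, then $L^{-2/\beta}u(t/L^2,x/L)$ solves the equation with $\kappa=1$ on $LD$, for a noise with the same law. Its initial value $L^{-2/\beta}f(\cdot/L)$ has mass $m_\kappa$. \emph{We therefore take $\kappa=1$ until Theorem \ref{thm:main}.} The letters $c,C$ denote positive constants whose value may change.

From now on $S_t$ is the heat semigroup on $\R^d$, and $Z_tg$ is the solution of $dZ=\Delta Z\,dt+Z\,dW$ on $\R^d$ whose initial value is the finite measure $g\ge0$. We write $\|\cdot\|_1$ also for the total variation norm. We shall use the following standard facts. The field $Z_tg$ is strictly positive for $t>0$ and $g\ne0$. Moreover,
\begin{gather}
\|Z_tg(x)\|_{L^p(\Omega)}\le C_pe^{C_pt}S_tg(x),\qquad
E\|Z_sg-S_sg\|_1\le Cs^{(2-\alpha)/4}\|g\|_1\quad(s\le1),\label{F1}\\
E\sup_{1\le t\le2}\|Z_tg\|_\infty^p\le C_p\|g\|_1^p\qquad(p>0).\label{F2}
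\end{gather}
These bounds reduce by linearity to $g=\delta_0$, and then follow from the moment and H\"older estimates of \cite{CD,CH}. If $dw=(\Delta w+\Phi)\,dt+w\,dW$ and $w(0)=g$, with $\Phi$ adapted, then Gronwall's lemma in $L^p(\Omega\times\R^d)$ and the factorization method \cite{DPZ} give, for large $p$,
\begin{equation}\label{F3}
E\sup_{s\le t}\|w(s)\|_\infty^p\le C_pe^{C_pt}\Big(\|g\|_\infty^p+\|g\|_p^p+E\int_0^t\|\Phi(s)\|_p^p\,ds\Big).
\end{equation}

Let $\cO$ be $\R^d$ or a bounded Lipschitz open set. For a bounded integrable $g\ge0$, let $u[g]$ be the solution of the semilinear equation on $\cO$ with initial value $g$, and let $T(g)$ be its blowup time. Define
\[
N_t(g;\cO)=\inf\{\lambda\in\mathbb Q_+:\ T(g/\lambda)>t\},\qquad N(g;\cO)=\sup_tN_t(g;\cO).
\]
We omit $\cO$ when it is $\R^d$. By comparison, up to null sets,
\begin{equation}\label{NT}
\{N>1\}\subset\{T(g)<\infty\}\subset\{N\ge1\},\qquad \{N_t>1\}\subset\{T(g)\le t\}.
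\end{equation}

\begin{proposition}\label{prop:norm}
The following hold almost surely for $N_t=N_t(\cdot\,;\cO)$ and all $t$.
\begin{enumerate}
\item[(a)] $N_t(g)$ increases with $g$, $t$ and $\cO$. Moreover $N_t(ag)=aN_t(g)$ for $a>0$, and $N_t(g+h)\le N_t(g)+N_t(h)$.
\item[(b)] $N_t(g)^\beta\le\beta\int_0^t\|Z_sg\|_\infty^\beta\,ds$.
\item[(c)] If $\lambda>N_t(g)$, then $u[g/\lambda]\le(\lambda^\beta-N_t(g)^\beta)^{-1/\beta}Zg$ on $[0,t]$.
\item[(d)] Adding a deterministic function $\Pi(s,x)$ to $\dot W$ changes $\log N_t(g)$ by at most $\int_0^t\|\Pi(s)\|_\infty\,ds$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\cO$ is bounded and that $W$ has been mollified in space, so that its covariance $Q_\eps$ is smooth. As in \cite{DLM}, the function $v=e^{-W_t(x)}u$ solves a random parabolic equation, namely
\[
\partial_tv=e^{-W}\Delta(e^{W}v)-\tfrac12Q_\eps(0)\,v+e^{\beta W}v^{1+\beta}.
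\]
The maximum principle applies to it path by path, and gives the monotonicity in (a). The other claims follow from four supersolutions, which we write in terms of $u$. Let $z\le Zg$ be the solution of the linear equation on $\cO$ with initial value $g$.

For (a), convexity of the reaction term shows that $(\lambda u[g/\lambda]+\mu u[h/\mu])/(\lambda+\mu)$ is a supersolution. Its initial value is $(g+h)/(\lambda+\mu)$. For (b) we use Weissler's supersolution $(\lambda^\beta-\beta\int_0^t\|z(s)\|_\infty^\beta ds)^{-1/\beta}z(t)$, see \cite{Wei,DLM}.

For (c) we use a concave transformation of the kind introduced in \cite{BCMR,BC}. Let $N_t(g)<\mu<\lambda$ and
\[
\Psi(u,z)=\big(u^{-\beta}+(\lambda^\beta-\mu^\beta)z^{-\beta}\big)^{-1/\beta}.
\]
This function is increasing, concave and homogeneous of degree one, and $u^{1+\beta}\partial_u\Psi=\Psi^{1+\beta}$. Hence $\Psi(u[g/\mu],z)$ is a supersolution with initial value $g/\lambda$. It is at most $(\lambda^\beta-\mu^\beta)^{-1/\beta}z$, and we let $\mu\downarrow N_t(g)$.

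For (d), put $a(s)=\int_s^t\|\Pi(r)\|_\infty dr$. Then $e^{-a(s)}u[e^{a(0)}g](s)$ is a supersolution of the perturbed equation on $[0,t]$. The roles of the two equations can be exchanged.

In each case we have bounded one solution by an increasing continuous function of others, for as long as these exist. With the reaction term $G_H$, the solutions converge in probability, uniformly on bounded time intervals, when the mollification is removed. They also increase to the solution on $\R^d$ when $\cO\uparrow\R^d$. Thus the bounds pass to both limits.
\end{proof}

For a stopping time $\sigma$, let $N^\sigma$ be the norm defined by the equation on $\R^d$ started at time $\sigma$, with $N^\sigma=0$ if $\sigma=\infty$. The bound $u[g]\ge Zg$ and part (c), followed by comparison after time $\sigma$, yield
\begin{equation}\label{cocycle}
N^\sigma(Z_\sigma g)^\beta\le N(g)^\beta\le N_\sigma(g)^\beta+N^\sigma(Z_\sigma g)^\beta .
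\end{equation}
It is convenient to switch off the reaction during the first unit of time. We put
\[
\hN(g)=N^1(Z_1g),\qquad A_t=\beta\int_0^t\|Z_{s+1}g\|_\infty^\beta\,ds .
\]
Then $\hN$ is defined for all finite measures $g\ge0$. It is monotone, homogeneous and subadditive, and its law is invariant under translations of $g$. By \eqref{cocycle} and part (b),
\begin{equation}\label{perp}
\hN^\sigma(Z_\sigma g)^\beta\le\hN(g)^\beta\le A_\sigma+\hN^\sigma(Z_\sigma g)^\beta .
\end{equation}

\section{Decay and concentration of $Z$}

Let $\cQ(\mu,\nu)=\iint Q(x-y)\mu(dx)\nu(dy)$ and $\cQ(\mu)=\cQ(\mu,\mu)$. The mass $M_t=\|Z_tg\|_1$ is a continuous martingale with $d\langle M\rangle_t=\cQ(Z_tg)\,dt$.

Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]^d$. For a large number $R$, to be chosen below, we call the cubes $R(z+[0,1)^d)$, $z\in\mathbb Z^d$, \emph{cells}, and we define
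\[
\psi_z(x)=\chi(x/R-z)^4,\qquad V(g)=\sum_{z\in\mathbb Z^d}\Big(\int\psi_z\,dg\Big)^{1/2},\qquad V_t=V(Z_tg).
\]
Only measures with $V(g)<\infty$ will be considered. Clearly $\|g\|_1\le V(g)^2$. A bound on $V$ expresses concentration: by keeping the cells whose mass exceeds $\eps^2$, we see that
\begin{equation}\label{conc}
\text{$g$ has mass at most $\eps V(g)$ outside a union of at most $V(g)/\eps$ cells.}
\end{equation}

\begin{proposition}\label{prop:V}
If $R$ is large enough, then $e^{ct}V_t$ is a supermartingale for some $c>0$. For every stopping time $\sigma$,
\begin{equation}\label{V4}
E[V_\sigma^4;\sigma<\infty]\le V_0^4+C\,E\langle M\rangle_\sigma .
\end{equation}
Moreover $\sup_{t\ge1}EV_t^2\le CV_0^2$.
\end{proposition}

\begin{proof}
Write $Z=Z_tg$, $Y_z=\int\psi_zZ\,dx$ and $\mu_z=\psi_zZ/Y_z$. Since $\mu_z$ is a probability density on a set of diameter $CR$, we have $\cQ(\mu_z)\ge cR^{-\alpha}$. Hence
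\[
\Sigma:=\sum_zY_z^{1/2}\cQ(\mu_z)\ge cR^{-\alpha}V .
\]
From $|\Delta\psi_z|\le CR^{-2}\psi_z^{1/2}$ and the Cauchy--Schwarz inequality,
\[
\sum_zY_z^{-1/2}\Big|\int Z\Delta\psi_z\Big|\le CR^{-2}\sum_z\Big(\int_{\operatorname{supp}\psi_z}Z\Big)^{1/2}\le CR^{-2}V .
\]
These constants do not depend on $R$. By It\^o's formula the drift of $V$ is at most $CR^{-2}V-\Sigma/8$. As $\alpha<2$, we can fix $R$ so that the drift is at most $-\Sigma/16$. This proves the first claim. The quadratic variation of $V$ has density
\[
q=\tfrac14\,\cQ\Big(\sum_zY_z^{1/2}\mu_z\Big).
\]
(One applies It\^o's formula to finite sums first. This gives $E\int_0^t\Sigma\,ds<\infty$, and the bound $q\le V\Sigma/4$ permits the passage to the limit.)

Call $z$ small if $Y_z^{1/2}\le\eps V$, and large otherwise. We have
\[
\cQ(\mu_z,\mu_{z'})\le C(1+|z-z'|)^{-\alpha}\big(\cQ(\mu_z)+\cQ(\mu_{z'})\big).
\]
For nearby $z,z'$ this is the Cauchy--Schwarz inequality, and for distant ones it follows from the decay of $Q$ and from $\cQ(\mu_z)\ge c$. Also, for each $n\ge1$,
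\[
\sum_{z'\ \mathrm{small}}(1+|z-z'|)^{-\alpha}Y_{z'}^{1/2}\le(Cn^d\eps+n^{-\alpha})V .
\]
For the large indices we use the pointwise bound $\sum_{z\ \mathrm{large}}Y_z^{1/2}\mu_z\le CZ/(\eps V)$. Together these estimates give
\[
q\le\omega(\eps)V\Sigma+C\eps^{-2}V^{-2}\cQ(Z),\qquad\text{where }\lim_{\eps\to0}\omega(\eps)=0.
\]
We fix a small $\eps$. Then, for $b=2$ and $b=4$, the drift of $V^b$ is at most
\[
-cV^b+CV^{b-4}\cQ(Z).
\]
For $b=4$, localization and Fatou's lemma give \eqref{V4}. In particular, by \eqref{F1},
\begin{equation}\label{V4t}
EV_t^4\le Ce^{Ct}V_0^4 .
\end{equation}
For $b=2$ we use $V^{-2}\cQ(Z)\le\cQ(Z)/M\le C(M+\|Z\|_\infty)$. By \eqref{F2} and the Markov property, this has expectation at most $CM_0$ for $t\ge1$. Hence $EV_t^2\le EV_1^2+CM_0\le CV_0^2$.
\end{proof}

Let $\sigma_y$ and $\tau_y$ be the first times at which $M_t\ge y$ and $V_t^2\ge y$, respectively, so that $\tau_y\le\sigma_y$. Proposition \ref{prop:V} implies $M_t\to0$. Therefore, for $y\ge M_0$,
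\begin{equation}\label{ruin}
P[\sigma_y<\infty]=M_0/y,\qquad E\langle M\rangle_{\sigma_y}\le yM_0 .
\end{equation}
By \eqref{V4} we get $P[\tau_y<\infty]\le C(M_0/y+V_0^4/y^2)$ for all $y>0$.

Fix $p\ge1$ with $p\beta>2$. At the time $t=\tau_{y/2}+s$, the bound \eqref{F2} and the supermartingale property give
\[
E\big[\|Z_{t+1}g\|_\infty^{p\beta};\,t<\tau_y\big]\le Cy^{p\beta-1/2}E[V_t;\,t<\tau_y]\le Cy^{p\beta}e^{-cs}P[\tau_{y/2}<\infty].
\]
By Minkowski's inequality, $\|A_{\tau_y}-A_{\tau_{y/2}}\|_{L^p(\Omega)}\le Cy^\beta P[\tau_{y/2}<\infty]^{1/p}$. Summing over $y,y/2,y/4,\dots$, we find
\begin{equation}\label{Amom}
EA_{\tau_y}^p\le Cy^{p\beta}\big(M_0/y+V_0^4/y^2\big).
\end{equation}
Finally, \eqref{perp} shows that $\hN(g)>\lambda$ implies $\tau_\lambda<\infty$ or $A_{\tau_\lambda}>\lambda^\beta$. We arrive at the following bound.

\begin{proposition}\label{prop:upper}
For all $g$ and all $\lambda>0$, $\ P[\hN(g)>\lambda]\le C\big(\|g\|_1/\lambda+V(g)^4/\lambda^2\big)$. In particular, this probability is at most $CV(g)^2/\lambda$.
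\end{proposition}

\section{The probability of blowup for small mass}

We now show that, to first order, the tail of $\hN(g)$ depends on $g$ only through its mass.

\begin{theorem}\label{thm:tail}
There is a constant $c_*=c_*(d,\alpha,\beta)\in(0,\infty)$ with the following property. For each $\eps>0$ there exists $C_\eps$ such that, for all finite measures $g\ge0$,
\[
\big|P[\hN(g)>1]-c_*\|g\|_1\big|\le\eps\|g\|_1+C_\eps V(g)^4 .
\]
\end{theorem}

\begin{proof}
Fix $\theta>1$. Let $\phi$ equal $0$ on $[0,1]$ and $1$ on $[\theta,\infty)$, and be linear in between. Put
\[
F_\lambda(g)=\lambda\,E\phi\big(\hN(g)/\lambda\big).
\]
In this proof $o(1)$ denotes a quantity that tends to $0$ as $\lambda\to\infty$, uniformly when the measures involved have bounded $V$. We have $F_\lambda\le CV^2$ by Proposition \ref{prop:upper}. In view of \eqref{V4t}, the relations with error $o(1)$ obtained below may therefore be evaluated at $Z_tg$ and integrated, provided that $t$ stays bounded.

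\step{Step 1: invariance under the linear equation.}
Let $0<\delta<1/2$. If $\hN(g)>\lambda$ and $A_\sigma\le\delta\lambda^\beta$, then by \eqref{perp} the ratio $\hN^\sigma(Z_\sigma g)/\hN(g)$ lies in $[1-C\delta,1]$. Hence, by the strong Markov property,
\begin{equation}\label{harm}
\big|F_\lambda(g)-E[F_\lambda(Z_\sigma g);\sigma<\infty]\big|\le\lambda P[A_\sigma>\delta\lambda^\beta]+C\delta\lambda P[\hN(g)>\lambda].
\end{equation}
For deterministic $t$, the variable $A_t$ has moments of all orders. We let $\lambda\to\infty$ and then $\delta\to0$, and obtain, uniformly for bounded $t$,
\begin{equation}\label{harm2}
F_\lambda(g)=EF_\lambda(Z_tg)+o(1).
\end{equation}

\step{Step 2: continuity.}
Monotonicity and subadditivity give $|\hN(g)-\hN(h)|\le\hN(|g-h|)$. Thus
\begin{align*}
|F_\lambda(g)-F_\lambda(h)|&\le\lambda P[\hN(|g-h|)>\delta\lambda]+C\delta\lambda P[\hN(g+h)>\lambda]\\
&\le C\delta^{-1}\|g-h\|_1+C\delta\|g+h\|_1+o(1).
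\end{align*}
We apply this to $Z_sg$ and $Z_sh$, and use \eqref{harm2} and the second bound in \eqref{F1}. It follows that for each $\delta>0$ there are $s>0$ and $C_\delta$ with
\begin{equation}\label{cont}
|F_\lambda(g)-F_\lambda(h)|\le C_\delta\|S_s(g-h)\|_1+\delta\|g+h\|_1+o(1).
\end{equation}

\step{Step 3: homogeneity.}
We claim that
\begin{equation}\label{hom}
F_\lambda(ag)=aF_\lambda(g)+o(1),\quad\text{uniformly in }a\in[0,1].
\end{equation}
By \eqref{cont} and \eqref{conc}, we may fix $a\in(0,1)$ and assume that $g$ is carried by a fixed number $n$ of cells, with centres $x_1,\dots,x_n$. The idea is to produce the factor $a$ by a shift of the noise which has a small Cameron--Martin norm.

Let $t$ be large and $r=t^{2/(2+\alpha)}$. Choose $\zeta\in C_c^\infty(\R^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. On the time interval $[0,t]$ define
\[
\Pi(x)=\frac{\log a}{t}\Big(1-\prod_{i=1}^n\big(1-\zeta((x-x_i)/r)\big)\Big).
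\]
The square of its Cameron--Martin norm is
\[
v=Ct\int|\widehat\Pi(\xi)|^2|\xi|^{d-\alpha}\,d\xi\le C_{n,a}\,r^\alpha/t,
\]
which tends to $0$ as $t\to\infty$. Let $\cE$ be the density of the shifted noise, and let $Z^\Pi$ be the linear solution driven by $\dot W+\Pi$. Then $aZ_tg\le Z_t^\Pi g\le Z_tg$.

Since $r^2/t\to\infty$, a Brownian motion $B$ with generator $\Delta$, started in the support of $g$, stays up to time $t$ in $\{\Pi=t^{-1}\log a\}$ with probability tending to one. The Cameron--Martin and Feynman--Kac formulas give, for $j=1,2$,
\[
E[\cE^jM_t]=e^{j(j-1)v/2}\int g(dy)\,\mathbb E_y\exp\Big(j\int_0^t\Pi(B_s)\,ds\Big)\longrightarrow a^j\|g\|_1 .
\]
Consequently $E\|Z_t^\Pi g-aZ_tg\|_1\to0$ and $E[(\cE-a)^2M_t]\to0$, uniformly in the position of the cells.

By the first of these limits, \eqref{harm2} and \eqref{cont}, the number $F_\lambda(ag)$ differs from $EF_\lambda(Z_t^\Pi g)=E[\cE F_\lambda(Z_tg)]$ by $o(1)$ plus a quantity that vanishes as $t\to\infty$. By Proposition \ref{prop:upper},
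\[
\big|E[(\cE-a)F_\lambda(Z_tg)]\big|\le CE[|\cE-a|M_t]+C\lambda^{-1}E[(\cE+1)V_t^4].
\]
The first term vanishes as $t\to\infty$, by the second limit. The other is $o(1)$, because $E[\cE V_t^4]=EV(Z_t^\Pi g)^4\le EV_t^4$. Using \eqref{harm2} once more we obtain \eqref{hom}.

\step{Step 4: additivity.}
Let $Z_t=Z_t(g+h)$, and let $M_t$, $V_t$ refer to this solution. Put
\[
\pi_t=\|Z_tg\|_1/M_t,\qquad\Gamma_t=Z_tg-\pi_tZ_t=(1-\pi_t)Z_t-Z_th .
\]
By It\^o's formula the process $\|Z_tg\|_1^2/M_t$ has drift $\cQ(\Gamma_t)/M_t$. This process is bounded by $M_t$, so that
\[
\int_0^\infty E\big[\cQ(\Gamma_t)/M_t\big]\,dt\le M_0 .
\]
Given $t_1$, there is thus a time $t\in[1,1+t_1]$ at which the integrand is at most $M_0/t_1$.

Plancherel's formula gives $\|S_s\Gamma_t\|_2^2\le C_s\cQ(\Gamma_t)$. From $|\Gamma_t|\le Z_t$ and the subadditivity of the square root we get $\int|S_s\Gamma_t|^{1/2}\le C_sV_t$. By H\"older's inequality and $M_t\le V_t^2$,
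\[
\|S_s\Gamma_t\|_1\le\Big(\int|S_s\Gamma_t|^2\Big)^{1/3}\Big(\int|S_s\Gamma_t|^{1/2}\Big)^{2/3}
\le C_s\Big(\frac{\cQ(\Gamma_t)}{M_t}\Big)^{1/3}(V_t^2)^{2/3}.
\]
The last claim of Proposition \ref{prop:V} now yields $E\|S_s\Gamma_t\|_1\le C_sV_0^2\,t_1^{-1/3}$. Therefore, by \eqref{harm2}, \eqref{cont} and \eqref{hom},
\[
\big|F_\lambda(g)-E[\pi_tF_\lambda(Z_t)]\big|\le C'_\delta V_0^2\,t_1^{-1/3}+2\delta M_0+o(1).
\]
The same holds for $h$, with $1-\pi_t$ in place of $\pi_t$. We add the two relations, use \eqref{harm2}, and let $t_1\to\infty$ and then $\delta\to0$. This proves that $F_\lambda(g+h)=F_\lambda(g)+F_\lambda(h)+o(1)$.

By \eqref{conc} and \eqref{cont}, a measure with bounded $V$ can be replaced, up to an arbitrarily small error, by a bounded number of point masses. Additivity, homogeneity and translation invariance then give
\begin{equation}\label{shape}
F_\lambda(g)=\|g\|_1F_\lambda(\delta_0)+o(1).
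\end{equation}

\step{Step 5: convergence.}
Let $\eta>0$ be small, and assume that $\|g\|_1=1$ and $V(g)^4\le\eta\lambda$. Put $\sigma=\sigma_{\eta\lambda}$ and $\rho=Z_\sigma g/(\eta\lambda)$, so that $\rho$ has mass one. By \eqref{ruin} and \eqref{V4},
\begin{equation}\label{tight}
E[F_\lambda(Z_\sigma g);\sigma<\infty]=E[F_{1/\eta}(\rho)\mid\sigma<\infty],\qquad E[V(\rho)^4\mid\sigma<\infty]\le C .
\end{equation}
In view of \eqref{shape}, the first quantity differs from $F_{1/\eta}(\delta_0)$ by an amount that tends to $0$ with $\eta$, uniformly in $g$ and $\lambda$.

To estimate the error in \eqref{harm}, let $y=\eta^{1/4}\lambda$. By \eqref{V4}, \eqref{ruin} and \eqref{Amom},
\[
\lambda P[A_\sigma>\delta\lambda^\beta]\le\lambda P[\tau_y<\sigma]+\lambda P[A_{\tau_y}>\delta\lambda^\beta]\le C\eta^{1/2}+C\delta^{-p}\eta^{(p\beta-1)/4}.
\]
The last term of \eqref{harm} is at most $C\delta$. Hence
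\[
\lim_{\eta\to0}\ \sup\big\{|F_\lambda(g)-F_{1/\eta}(\delta_0)|:\ \|g\|_1=1,\ \lambda\ge V(g)^4/\eta\big\}=0 .
\]
Taking $g=\delta_0$, we see by Cauchy's criterion that $F_\lambda(\delta_0)$ has a finite limit. It follows that $F_\lambda(g)$ tends to this limit when $\|g\|_1=1$ and $V(g)^4/\lambda\to0$. Now
\[
F_\lambda(g)\le\lambda P[\hN(g)>\lambda]\le\theta F_{\lambda/\theta}(g),
\]
and $\theta>1$ is arbitrary. So $\lambda P[\hN(g)>\lambda]$ converges, in the same sense, to some $c_*<\infty$.

For general $g$ we apply this to $g/\|g\|_1$ and $\lambda=1/\|g\|_1$. This gives the inequality of the theorem when $V(g)^4\le\eta\|g\|_1$, for a suitable $\eta=\eta(\eps)$. In the opposite case the inequality follows from Proposition \ref{prop:upper}.

\step{Step 6: $c_*>0$.}
Let $\rho$ be a probability measure with $V(\rho)\le K$. Let $w$ solve the linear equation on $[1,2]$ with source $(Z\rho)^{1+\beta}$ and $w(1)=0$. The semilinear solution started at time $1$ from $Z_1\rho/\lambda$ is at least $\lambda^{-1}Z\rho+\lambda^{-1-\beta}w$. We compare this with Proposition \ref{prop:norm}(c) and let $\lambda\to\infty$. The terms of order $\lambda^{-1-\beta}$ give
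\[
\beta J\le\hN(\rho)^\beta\|Z_2\rho\|_1,\qquad\text{where }J=\|w(2)\|_1 .
\]
Some cell has $\rho$-mass at least $K^{-2}$. By Jensen's inequality, $EJ\ge\int_1^2\int(S_s\rho)^{1+\beta}dx\,ds\ge c_K$. Also $J\le\sup_{1\le s\le2}\|Z_s\rho\|_\infty^\beta\|Z_2\rho\|_1$, so that $EJ^2\le C$. Thus, for every $\eps>0$,
\[
c_K\le\eps^\beta/\beta+C\,P[\hN(\rho)>\eps]^{1/2}.
\]
Hence $P[\hN(\rho)>\eps]\ge\eps$ for some $\eps=\eps(K)>0$.

Now start from $\delta_0$ and stop at $\sigma=\sigma_{\lambda/\eps}$. By \eqref{tight} we can choose $K$, independently of $\eps$, so that $V(\rho)\le K$ with conditional probability at least $1/2$ for large $\lambda$. Then \eqref{perp} and \eqref{ruin} give $\lambda P[\hN(\delta_0)>\lambda]\ge\eps^2/2$.
\end{proof}

\section{Explosion and non explosion under strong noise}

In this section $L\to\infty$, $t_L=(\log L)^2$ and $\ell=L^{1/5}$. A quantity is called \emph{negligible} if it is $O(L^{-K})$ for every $K$. All initial values will satisfy, with a fixed constant $C_0$,
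\begin{equation}\label{adm}
0\le g\le C_0L^{-d},\qquad g(x)=0\ \text{ for }|x|>C_0L .
\end{equation}
The estimates are uniform under this condition. We first show that blowup is decided locally and before time $t_L$.

\begin{lemma}\label{lem:loc}
Let $\cO$ be a finite union of open cubes with disjoint closures, and suppose that the support of $g$ is at distance at least $\ell$ from $\R^d\setminus\cO$. For fixed $0<\lambda<\lambda'$,
\[
P\big[N(g)>\lambda',\ N_{t_L}(g;\cO)\le\lambda\big]\le o(\|g\|_1)+\text{a negligible term}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\lambda<1<\lambda'$. By \eqref{F2} and Proposition \ref{prop:V},
\[
E\sup_{n+1\le t\le n+2}\|Z_tg\|_\infty^{1/2}\le Ce^{-cn}V(g)\le Ce^{-cn}L^d .
\]
Hence $\beta\int_{t_L}^\infty\|Z_tg\|_\infty^\beta\,dt\le1/L$ outside an event of negligible probability. By \eqref{cocycle} and Proposition \ref{prop:norm}(b), it remains to show that the solution on $\R^d$ with initial value $g$ survives until $t_L$.

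Let $H_0=L^\eps$ and $H=H_0^{2+\beta}$, where $\eps>0$ is so small that $H^\beta\le L^{1/4}$. The mass $M_t$ exceeds $H_0^{1/2}$ with probability at most $\|g\|_1H_0^{-1/2}$. By \eqref{F2}, and by \eqref{F3} for $t\le1$, we may therefore restrict ourselves to the event
\[
\Omega_0=\Big\{N_{t_L}(g;\cO)\le\lambda,\ \ \sup_{t\le t_L}\|Z_tg\|_\infty\le H_0\Big\}.
\]

Let $u$ and $v$ be the solutions with reaction term $G_H$ and initial value $g$, on $\R^d$ and on $\cO$ respectively. We extend $v$ by zero. Then $0\le v\le u\le e^{H^\beta t}Zg$. If $S^\cO$ is the Dirichlet semigroup, we have
\[
Ev(t)\le e^{H^\beta t}S_t^\cO g,\qquad
\|(S_{t-s}-S_{t-s}^\cO)S_s^\cO g\|_1\le\|(S_t-S_t^\cO)g\|_1\le Ce^{-c\ell^2/t}.
\]
We take expectations in the two mild equations and apply Gronwall's lemma. For $t\le t_L$ and large $L$ this gives
\[
E\|u(t)-v(t)\|_1\le C\exp\big(CH^\beta t_L-c\ell^2/t_L\big)\le\exp(-L^{1/3}).
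\]
By the Cauchy--Schwarz inequality and \eqref{F1}, it follows that $E\|u(t)-v(t)\|_p^p\le\exp(-L^{1/3}/3)$ for each fixed $p$ and large $L$. Let $w$ solve the linear equation with source $(1+\beta)H^\beta(u-v)$ and $w(0)=0$. By \eqref{F3}, $w\le1$ on $[0,t_L]$ outside an event of negligible probability.

On $\Omega_0$, Proposition \ref{prop:norm}(c) gives $v\le CZg\le CH_0$ up to time $t_L$. Therefore
\[
G_H(u)\le CH_0^\beta Zg+(1+\beta)H^\beta(u-v).
\]
By comparison for the linear equation, applied up to the first time at which this inequality fails, we conclude that
\[
u(t)\le(1+CH_0^\beta t)Z_tg+w(t)\le Ct_LH_0^{1+\beta}+1<H,\qquad t\le t_L .
\]
So the truncation is never active, and the solution survives until $t_L$.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $g=mL^{-d}f(\cdot/L)/\int_Df$, where $L^{-K}\le m\le K$ for a fixed $K$. For each fixed $\lambda>0$, both $P[N(g;LD)>\lambda]$ and $P[N_{t_L}(g;LD)>\lambda]$ are equal to $1-e^{-c_*m/\lambda}+o(m)$.
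\end{proposition}

\begin{proof}
Divide $\R^d$ into cubes of side $r=L^{1/4}$. If $0\le h\le g$ is carried by one of them, then
\[
V(h)^4\le C(r^d\|h\|_1)^2\le Cr^{3d}L^{-d}\|h\|_1=o(\|h\|_1).
\]
By \eqref{cocycle}, Proposition \ref{prop:norm}(b) and \eqref{F3}, the difference $N(h)^\beta-\hN(h)^\beta\ge0$ exceeds any fixed positive number only with negligible probability. Theorem \ref{thm:tail} therefore gives
\begin{equation}\label{onecube}
P[N(h)>\lambda]=\big(c_*/\lambda+o(1)\big)\|h\|_1+\text{a negligible term}.
\end{equation}

For each cube contained in $LD$ that meets the support of $g$, let $\cO_i$ and $\cO_i'$ be the concentric open cubes of sides $r-2\ell$ and $r-4\ell$. Put
\[
g_i=g1_{\cO_i'},\qquad g'=\sum_ig_i,\qquad g''=g-g',\qquad\xi_i=N_{t_L}(g_i;\cO_i).
\]
The function $g''$ is carried by a set of volume $o(L^d)$, so that $\|g''\|_1=o(m)$. We have $\xi_i\le N(g_i)$, and Lemma \ref{lem:loc} for a single cube shows that \eqref{onecube}, with $h=g_i$, also holds for $\xi_i$. There are $O(L^d)$ cubes, and hence
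\begin{equation}\label{sum}
\sum_iP[\xi_i>\lambda]=c_*m/\lambda+o(m),\qquad\max_iP[\xi_i>\lambda]\to0 .
\end{equation}
We claim that
\begin{equation}\label{max}
P\big[\max_i\xi_i>\lambda\big]=1-e^{-c_*m/\lambda}+o(m).
\end{equation}
For white noise the $\xi_i$ are independent, and \eqref{max} follows from \eqref{sum}.

For the Riesz kernel we write $|x|^{-\alpha}=\int_0^\infty k(x/s)s^{-\alpha-1}ds$, where $k\ge0$ is smooth, radial, positive definite and supported in the unit ball. Cutting the integral at $s=\ell$ decomposes the noise into independent parts, $W=W'+W''$. The restrictions of $W'$ to the cubes $\cO_i$ are independent, and the covariance of $W''$ is bounded by $C\ell^{-\alpha}$. A Cameron--Martin shift $\Pi$ of $W''$ with norm one thus satisfies
\[
\int_0^{t_L}\|\Pi(s)\|_\infty\,ds\le\gamma:=C(t_L\ell^{-\alpha})^{1/2}.
\]
By Proposition \ref{prop:norm}(d), $\log\xi_i$ is $\gamma$-Lipschitz along such shifts.

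We use two facts about Gaussian measures. A bounded functional that is $\gamma$-Lipschitz along the Cameron--Martin space has a Malliavin derivative $\nabla$ of norm at most $\gamma$ \cite{ES}. Furthermore $E|X-EX|\le CE\|\nabla X\|$, with a universal constant \cite{Pis}. Let $X_i=\phi(\xi_i)$, where $\phi$ is smooth and nondecreasing, vanishes on $[0,\lambda]$, and equals one on $[\theta\lambda,\infty)$ for some $\theta>1$. The two facts, applied conditionally on $W'$, and the chain rule give
\[
E\big|X_i-E[X_i\mid W']\big|\le C_\theta\,\gamma\,P[\xi_i>\lambda].
\]
The sum of these errors is $o(m)$, and the variables $E[X_i\mid W']$ are independent. Hence $E\prod_i(1-X_i)=\prod_i(1-EX_i)+o(m)$. Letting $\theta\downarrow1$ and using \eqref{sum}, we obtain \eqref{max}.

Next we dispose of $g''$. Sort the cubes of the partition into $3^d$ classes, so that the concentric cubes of side $2r$ have disjoint closures within each class. We apply Lemma \ref{lem:loc} to the part of $g''$ carried by one class. The norm on a disjoint union of cubes is the maximum of the norms on the cubes, and each of these is controlled by \eqref{onecube}. By subadditivity over the classes we get, for each fixed $\delta>0$,
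\[
P[N(g'')>\delta]\le C_\delta\|g''\|_1+o(m)=o(m).
\]
Finally, by Proposition \ref{prop:norm}(a),
\[
\max_i\xi_i\le N_{t_L}(g;LD)\le N(g;LD)\le N(g')+N(g'').
\]
Lemma \ref{lem:loc}, with $\cO=\bigcup_i\cO_i$, gives $P[N(g')>\lambda-\delta]\le P[\max_i\xi_i>\lambda-2\delta]+o(m)$. The proposition follows from \eqref{max} on letting $\delta\to0$.
\end{proof}

We return to the original variables. Let $a^*$ be the critical amplitude, that is, the supremum of those rational $a$ for which the solution of \eqref{E1} with initial value $af$ is global.

\begin{theorem}\label{thm:main}
Let $m_\kappa$ be as in \eqref{main}, and let $c_*$ be the constant of Theorem \ref{thm:tail}. As $\kappa\to\infty$,
\[
P[T<\infty]=(1+o(1))\big(1-e^{-c_*m_\kappa}\big),
\]
and $c_*m_\kappa a^*$ converges in law to an exponential variable with mean one. In particular,
\[
\lim_{\kappa\to\infty}P[T<\infty]=
\begin{cases}
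0&\text{if }\beta<2/d,\\
1-\exp\big(-c_*\int_Df(x)\,dx\big)&\text{if }\beta=2/d,\\
1&\text{if }\beta>2/d.
\end{cases}
\]
Moreover, with $L=\kappa^{2/(2-\alpha)}$, we have $P[\,T\le L^{-2}(\log L)^2\mid T<\infty\,]\to1$.
\end{theorem}

\begin{proof}
After the scaling of section 2, the initial value is the function $g$ of Proposition \ref{prop:poisson} with $m=m_\kappa$. If $\beta\le2/d$, the assertions about $T$ follow from that proposition and \eqref{NT}, on letting $\lambda\to1$.

If $\beta>2/d$, then $m_\kappa\to\infty$. Comparison with the initial value of mass $K$ gives
\[
\liminf_{\kappa\to\infty}P[T\le L^{-2}t_L]\ge1-e^{-c_*K}
\]
for every $K$, which proves the same assertions.

For any $\beta$ and $s>0$, the event $\{m_\kappa a^*<s\}$ is the event $\{N(g;LD)>1\}$ for $m=s$. Its probability tends to $1-e^{-c_*s}$.
\end{proof}

\noindent\textbf{Remarks.} 1) Suppose that the reaction term is a locally Lipschitz function $G$ with $C_1z^{1+\beta}\le G(z)\le C_2z^{1+\beta}$, where $C_1,C_2>0$. These are the two growth conditions of \cite{DLM}. By comparison, the probability of blowup is still of order $\min\{1,m_\kappa\}$, and it still tends to one if $\beta>2/d$.

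\medskip
2) For white noise and $\beta=1$ we have $c_*=2$. In fact, on $D=\R$,
\[
P[T<\infty]=1-\exp\Big(-2\kappa^{-2}\int f(x)\,dx\Big)\qquad\text{for every }\kappa>0 .
\]
To see this, take $\kappa=1$ and put $q_t=\int_0^t\int u^2\,dx\,ds$. Then $\|u(t)\|_1=\|f\|_1+q_t+B(q_t)$ for a standard Brownian motion $B$, so that $\exp(-2\|u(t)\|_1)$ is a bounded local martingale. On $\{N(f)<1\}$ it tends to $1$, by Propositions \ref{prop:norm}(c) and \ref{prop:V}.

As long as $q_t\le K$, the reaction term in the mild equation is at most $K^{1/2}(\int_0^t\int p_{t-s}^2u^2\,dy\,ds)^{1/2}$, where $p_t$ is the heat kernel. This has the same form as Burkholder's bound for the stochastic integral. Gronwall's lemma bounds the stopped solution in $L^n(\Omega\times\R)$ for every $n\ge2$, and then \eqref{F3} bounds its supremum. Hence $q_T=\infty$ on $\{T<\infty\}$, and there the local martingale tends to $0$. Thus $P[N(f)<1]\le e^{-2\|f\|_1}\le P[N(f)\le1]$. Applied to the multiples of $f$, this shows that $1/N(f)$ is exponential with parameter $2\|f\|_1$, and the formula follows by scaling.

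We do not know the value of $c_*$ in any other case.

\end{document}
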